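\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{The K\"ahler--Ricci flow and other Hessian flows do not preserve the
Ma--Trudinger--Wang condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Nonnegativity of the \textit{bisectional} curvature survives under the
K\"ahler--Ricci flow. This is due to Bando \cite{B} and Mok \cite{M}, and is an
instance of Hamilton's maximum principle for systems \cite{H}. Much less is
understood about the \textit{anti-bisectional} curvature
$R(\xi,\bar{\eta},\xi,\bar{\eta})$, which is defined for real directions
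$\xi,\eta$ when the metric comes from a convex function $\Phi$ on the base of a
tube domain. Khan and Zhang \cite{KZ1} observed that on orthogonal pairs it is
the Ma--Trudinger--Wang (MTW) tensor of the cost $c(x,y)=\Phi(x-y)$.
Nonnegativity of this tensor is the structural hypothesis in the regularity
theory of optimal transport \cite{MTW}, \cite{TW}, and Loeper \cite{L} showed
that regularity fails without it. It is therefore natural to ask whether a
cost can be smoothed by a parabolic flow without losing the MTW condition.

Khan and Zheng \cite{KZ2} proposed the K\"ahler--Ricci flow for this purpose.
They announced that it preserves nonpositive anti-bisectional curvature in all
dimensions, and that it preserves the MTW condition in complex dimension two.
The question for the MTW condition in higher dimensions was left open.

In this paper we answer that question negatively, in two forms. We first show
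that in every dimension $n\geq2$ the K\"ahler--Ricci flow can destroy the MTW
condition, even if the initial metric is complete, has bounded curvature and
satisfies the condition strictly. Such initial data lie $C^{3}$-close to every
potential of this kind. The same holds for nonpositive anti-bisectional
curvature (see Theorem \ref{thm KRF}). In particular the two statements
announced in \cite{KZ2} do not hold for general complete metrics of bounded
curvature. We then show that changing the flow does not help: no parabolic
equation $\partial_{t}\Phi=F(D^{2}\Phi)$ preserves the MTW condition (see
Theorem \ref{thm general}).

Hamilton's principle reduces the invariance of a convex set under a
reaction-diffusion system to its invariance under the reaction ODE, provided
that the set is invariant under parallel translation. On a tube domain the real
directions are not parallel. The Christoffel symbols in the imaginary
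directions are purely imaginary, and proportional to $D^{3}\Phi$. The diffusion
term can therefore push the curvature out of the set, and we show that it does.
For $n=2$ this can be read off from a short identity, given in Remark
\ref{rem dim two}. For $n\geq3$ the reaction term alone gives a second,
independent counterexample (Remark \ref{rem dim three}).

There are two difficulties in the construction. The curvature and its
derivatives all come from one function, so they cannot be prescribed
independently. Also, a germ which satisfies the condition only weakly has to be
inserted into a complete metric without violating the condition elsewhere. For
the first we compute the evolution of the least value of the curvature along
families of polynomials in which one coefficient tends to infinity. For the
second we combine an explicit radial correction with a logarithmic cutoff. The
cutoff is the usual device behind Gromov's local flexibility lemma (see
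\cite{BH}).

\section{Main results}

Let $n\geq2$, let $\Omega\subset\mathbb{R}^{n}$ be open and convex, and let
$\Phi:\Omega\rightarrow\mathbb{R}$ be smooth with $D^{2}\Phi>0$. Subscripts on
$\Phi$ denote derivatives, $(\Phi^{ij})$ is the inverse of $(\Phi_{ij})$, and
repeated indices are summed. On the tube $\Omega+i\mathbb{R}^{n}$ consider the
K\"ahler metric $g_{i\bar{j}}=\Phi_{ij}(x)$. Up to a positive constant its
curvature is
\[
R_{i\bar{j}k\bar{l}}=-\Phi_{ijkl}+\Phi^{pq}\Phi_{ikp}\Phi_{jlq}.
\]
We call $\Phi$ \textit{admissible} if this metric is complete and has bounded
curvature. The anti-bisectional curvature of $\xi,\eta\in\mathbb{R}^{n}$ is
\begin{equation}
\mathfrak{A}(\xi,\eta)=-\Phi_{\xi\xi\eta\eta}+\Phi^{pq}\Phi_{\xi\xi p}
\Phi_{\eta\eta q}. \label{eq def}
\end{equation}
We consider two conditions, of which the first is the MTW condition for the
cost $\Phi(x-y)$:\smallskip

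\textbf{P}. $\mathfrak{A}(\xi,\eta)\geq0$ whenever $\Phi_{\xi\eta}=0$;

\textbf{N}. $\mathfrak{A}(\xi,\eta)\leq0$ for all $\xi,\eta$.\smallskip

\noindent A condition holds \textit{strictly} at a point if its inequality is
strict there for nonzero $\xi$ and $\eta$.

If $\Phi$ is admissible, there is a complete K\"ahler--Ricci flow of bounded
curvature starting from $g$ for a short time \cite{S1}, \cite{S2}. It is unique
\cite{CZ}, hence invariant under imaginary translations. After rescaling time
by a constant, it is therefore given by potentials satisfying
\begin{equation}
\frac{\partial\Phi}{\partial t}=\log\det D^{2}\Phi. \label{eq KRF}
\end{equation}

\begin{theorem}
\label{thm KRF} Let $\Phi$ be admissible. Suppose that it satisfies one of the
conditions \textbf{P} and \textbf{N} everywhere, and strictly at a point
$x_{0}$. Then for any neighborhood $U$ of $x_{0}$ and any $\varepsilon>0$ there
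is an admissible $\widetilde{\Phi}$ with the following properties.

\begin{enumerate}
\item[(i)] $\widetilde{\Phi}-\Phi$ has compact support in $U$ and $C^{3}$ norm
less than $\varepsilon$.

\item[(ii)] $\widetilde{\Phi}$ satisfies the same condition everywhere, and
strictly wherever $\Phi$ does.

\item[(iii)] The K\"ahler--Ricci flow starting from $\widetilde{\Phi}$ violates
the condition at some time $t\in(0,\varepsilon)$.
\end{enumerate}
\end{theorem}

Lemma \ref{lem examples} below gives admissible potentials which satisfy either
condition strictly at every point. Hence we obtain the following.

\begin{corollary}
For every $n\geq2$ there is an admissible potential on $\mathbb{R}^{n}$ with
positive MTW tensor whose K\"ahler--Ricci flow violates the MTW condition. There
is also an admissible potential on the unit ball with negative anti-bisectional
curvature whose K\"ahler--Ricci flow develops positive anti-bisectional
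curvature somewhere.
\end{corollary}

Next let $F$ be a smooth function on the cone of positive definite symmetric
$n\times n$ matrices. We say that the equation
\begin{equation}
\frac{\partial\Phi}{\partial t}=F(D^{2}\Phi) \label{eq F}
\end{equation}
is \textit{parabolic} if the derivative of $F$ is positive definite at every
matrix. No symmetry or concavity of $F$ is assumed.

\begin{theorem}
\label{thm general} Let $n\geq2$ and suppose that (\ref{eq F}) is parabolic.
Then there is an admissible potential $\Phi_{0}$ on $\mathbb{R}^{n}$ satisfying
\textbf{P} such that every smooth solution of (\ref{eq F}) with initial value
$\Phi_{0}$ violates \textbf{P} for all sufficiently small $t>0$.
\end{theorem}

\section{A necessary condition for preservation}

We work with the Legendre transform. Put $p=D\Phi(x)$ and
$\Psi(p)=x\cdot p-\Phi(x)$, and write
\[
M=D^{2}\Psi,\quad T=D^{3}\Psi,\quad Q=D^{4}\Psi,\quad P=D^{5}\Psi,\quad
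A=M^{-1}=D^{2}\Phi.
\]
From now on $\partial_{k}$ means $\partial/\partial p_{k}$. For constant vectors
$\xi,\zeta$ define
\begin{equation}
S(p;\xi,\zeta)=-\partial_{\zeta}^{2}A(\xi,\xi)=Q(X,X,\zeta,\zeta
)-2A^{ml}T(X,\zeta,e_{m})T(X,\zeta,e_{l}), \label{eq S}
\end{equation}
where $X=A\xi$. If $\eta=M\zeta$, the chain rule gives $S=\mathfrak{A}(\xi
,\eta)$ and $\Phi_{\xi\eta}=\xi\cdot\zeta$. So in these variables orthogonality
depends on neither the point nor the time. Note also that
\begin{equation}
S(p;\xi,\zeta)=S(p;M\zeta,A\xi). \label{eq swap}
\end{equation}

We treat the two conditions together. For \textbf{P} let $\sigma=1$ and let
$\mathcal{F}$ be the manifold of orthonormal pairs $(\xi,\zeta)$. For \textbf{N}
let $\sigma=-1$ and let $\mathcal{F}$ be the manifold of all pairs of unit
vectors. In both cases the condition says that $\sigma S\geq0$ on $\mathcal{F}$.

Equation (\ref{eq F}) becomes
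\begin{equation}
\frac{\partial\Psi}{\partial t}=G(D^{2}\Psi),\qquad G(M)=-F(M^{-1}).
\label{eq G}
\end{equation}
The matrix $a^{kl}=\partial G/\partial M_{kl}$ is positive definite. For
(\ref{eq KRF}) we have $G=\log\det$. An affine change of coordinates preserves
both conditions, and replaces $G$ by its composition with a congruence. We may
therefore move any given point to $p=0$ and assume $M(0)=I$.

A compactly supported perturbation of $\Psi$ which is small in $C^{3}$ changes
the diffeomorphism $D\Psi$ to a diffeomorphism with the same image. It thus
corresponds to a compactly supported, $C^{3}$-small perturbation of $\Phi$, and
it preserves admissibility.

We begin with the examples. Rotationally symmetric tube metrics are studied
systematically in \cite{KZZ}; we need only the following direct computation.

\begin{lemma}
\label{lem examples} Let $B(x)=-\log(1-|x|^{2})$ on the unit ball. Then $B$ is
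admissible and satisfies \textbf{N} strictly. Its Legendre transform, which is
defined on $\mathbb{R}^{n}$, is admissible and satisfies \textbf{P} strictly.
\end{lemma}

\begin{proof}
At a point $x$ let $\ell=dB$, $h=2I/(1-|x|^{2})$ and $g=D^{2}B=h+\ell\otimes\ell
$. Then $\lambda=|\ell|_{g}^{2}<1$. Given vectors $u,v$, put $\alpha=\ell(u)$,
$\beta=\ell(v)$, $c=h(u,v)$, $U=h(u,u)$ and $V=h(v,v)$. Expanding
$B(x+v)-B(x)=-\log(1-\ell(v)-\frac{1}{2}h(v,v))$ gives
\begin{align*}
D^{3}B(u,v,\cdot) &  =g(\alpha v+\beta u,\cdot)+c\,\ell,\\
D^{4}B(u,u,v,v) &  =6\alpha^{2}\beta^{2}+2\alpha^{2}V+2\beta^{2}U+8\alpha\beta
c+UV+2c^{2}.
\end{align*}
These tensors are bounded with respect to $g$. The metric $g$ is complete,
since $B$ is proper and $|dB|_{g}<1$. The gradient map is an isometry between
the Hessian metrics of $B$ and of its Legendre transform. Under this isometry
the third and fourth derivatives of the transform are universal polynomials in
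$D^{3}B$ and $D^{4}B$. Hence both potentials are admissible.

If $\Phi=B$, then (\ref{eq def}) gives
\[
\mathfrak{A}(u,v)=-2(\alpha\beta+c)^{2}-(1-\lambda)UV<0.
\]
If $\Psi=B$, put $u=A\xi$ and $v=\zeta$. The relation $\xi\cdot\zeta=0$ means
$c=-\alpha\beta$, and then (\ref{eq S}) gives
$S=UV+2\alpha^{2}\beta^{2}+2(1-\lambda)c^{2}>0$.
\end{proof}
\medskip

The next lemma inserts a germ which satisfies the condition weakly into a
potential which satisfies it strictly.

\begin{lemma}
\label{lem glue} Let $\Psi_{0}$ and $\Psi_{1}$ be defined near $0$ and have the
same $3$-jet at $0$, with Hessian $I$. Suppose that $\sigma S_{\Psi_{0}}>0$ and
$\sigma S_{\Psi_{1}}\geq0$ on $\mathcal{F}$ near $0$. Then for every small ball
$W$ about $0$ there is a smooth function $\Psi$ such that

\begin{enumerate}
\item[(i)] $\Psi-\Psi_{0}$ has compact support in $W$ and arbitrarily small
$C^{3}$ norm;

\item[(ii)] $\Psi$ and $\Psi_{1}$ have the same $6$-jet at $0$;

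\item[(iii)] $\sigma S_{\Psi}>0$ on $(W\setminus\{0\})\times\mathcal{F}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}
\partial_{\xi}^{2}\partial_{\zeta}^{2}|p|^{4}=8|\xi|^{2}|\zeta|^{2}
+16(\xi\cdot\zeta)^{2}. \label{eq quartic}
\end{equation}
So $\Psi_{2}=\Psi_{1}+\frac{\sigma}{2}|p|^{4}$ satisfies the condition strictly
at $0$. For small $\varepsilon>0$ choose a function $\varphi(r)$ with values in
$[0,1]$, equal to $1$ near $r=0$ and to $0$ for $r\geq\varepsilon$, such that
$|r^{j}\varphi^{(j)}|\leq C\varepsilon$ for $1\leq j\leq4$. A fixed cutoff
function of $\varepsilon\log(r/\varepsilon)$ will do. Let
\[
\Psi_{3}=\Psi_{0}+\varphi(|p|)(\Psi_{2}-\Psi_{0}).
\]
Since $\Psi_{2}-\Psi_{0}=O(|p|^{4})$, the $C^{3}$ norm of $\Psi_{3}-\Psi_{0}$ is
$O(\varepsilon)$, and
\[
D^{4}\Psi_{3}=(1-\varphi)D^{4}\Psi_{0}+\varphi D^{4}\Psi_{2}+O(\varepsilon).
\]
By (\ref{eq S}), $S$ is affine in the fourth derivatives. Hence $\sigma
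S_{\Psi_{3}}>0$ on $W\times\mathcal{F}$ if $\varepsilon$ is small. We fix such
an $\varepsilon$.

It remains to remove the term $\frac{\sigma}{2}|p|^{4}$ at the origin. For
$\delta>0$ let
\[
\chi(u)=\frac{u^{2}}{(\delta+u)^{2}},\qquad w(p)=\int_{0}^{|p|^{2}}
(|p|^{2}-u)\chi(u)\,du.
\]
One checks that $0\leq u\chi^{\prime}\leq2\chi$, $u\chi^{\prime\prime}
\geq-2\chi^{\prime}$ and $u^{2}|\chi^{\prime\prime}|\leq2\chi$. Consequently
$|D^{j}w|\leq C|p|^{4-j}\chi(|p|^{2})$ for $j\leq4$, with $C$ independent of
$\delta$. We claim that for all unit vectors $\xi,\zeta$
\begin{equation}
\partial_{\xi}^{2}\partial_{\zeta}^{2}w\geq\chi(|p|^{2}). \label{eq w}
\end{equation}
Put $u=|p|^{2}$, $x=p\cdot\xi$, $y=p\cdot\zeta$, $c=\xi\cdot\zeta$ and $m=xy/u$.
Changing the sign of $\zeta$ if necessary, we have $0\leq m\leq(1+c)/2$. Then
\begin{align*}
\partial_{\xi}^{2}\partial_{\zeta}^{2}w &  =4(1+2c^{2})\chi+8(x^{2}
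+y^{2}+4cxy)\chi^{\prime}+16x^{2}y^{2}\chi^{\prime\prime}\\
&  \geq4(1+2c^{2})\chi+8u\chi^{\prime}\,m(2+4c-4m).
\end{align*}
Now $m(2+4c-4m)\geq2cm\geq-|c|(1-|c|)$. So the right side is at least
$(4-16|c|+24c^{2})\chi\geq\frac{4}{3}\chi$, which proves (\ref{eq w}).

By (\ref{eq S}) and (\ref{eq w}), near $0$ we have
\[
\sigma S_{\Psi_{1}+\sigma w}\geq\sigma S_{\Psi_{1}}+(1-C|p|)\chi(|p|^{2}),
\]
with $C$ independent of $\delta$. Fix $\rho>0$ so small that, for
$0<|p|\leq2\rho$, the right side is positive and $\Psi_{3}=\Psi_{2}$. Let $\psi$
be a cutoff function equal to $1$ for $|p|\leq\rho$ and to $0$ for
$|p|\geq2\rho$, and set
\[
\Psi=\Psi_{3}+\sigma\psi\cdot\left(  w-\tfrac{1}{2}|p|^{4}\right)  .
\]
As $\delta\rightarrow0$, $w$ tends to $\frac{1}{2}|p|^{4}$ in $C^{3}$ on $W$,
and smoothly away from $0$. So (i) and (iii) hold for small $\delta$. Finally
$w=O(|p|^{8})$, which gives (ii).
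\end{proof}
\medskip

Let $f_{0}=(e_{1},e_{2})\in\mathcal{F}$. We call a germ $\Psi$ at $0$ with
$M(0)=I$ \textit{critical} if the following hold:

\begin{itemize}
\item $\sigma S(0;\cdot)\geq0$ on $\mathcal{F}$, and its zeros are exactly
$(\pm e_{1},\pm e_{2})$ and $(\pm e_{2},\pm e_{1})$;

\item the Hessian $H$ of $S(0;\cdot)$ at $f_{0}$ is nondegenerate;

\item $\partial_{k}S(0;f_{0})=0$ for all $k$.
\end{itemize}

For such a germ and $p$ near $0$, the function $S(p;\cdot)$ has a unique
critical point near $f_{0}$. Its critical value $s(p)$ is smooth in $p$, and
$s(0)=0$, $Ds(0)=0$. Define
\[
\mathcal{D}(\Psi)=\frac{\partial S}{\partial t}(0;f_{0})-a^{kl}\partial
_{k}\partial_{l}s(0).
\]
Here the time derivative is computed from (\ref{eq G}); it depends only on the
$6$-jet of $\Psi$. Let $L=\partial_{t}-a^{kl}\partial_{k}\partial_{l}$, and let
$m_{k}$ be the differential of $\partial_{k}S(0;\cdot)$ at $f_{0}$. Implicit
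differentiation gives $\partial_{k}\partial_{l}s=\partial_{k}\partial
_{l}S-H^{-1}(m_{k},m_{l})$, so that
\begin{equation}
\mathcal{D}=LS(0;f_{0})+a^{kl}H^{-1}(m_{k},m_{l}). \label{eq D}
\end{equation}
A maximum principle argument would need $\sigma\mathcal{D}\geq0$. This
inequality is in fact necessary.

\begin{proposition}
\label{prop necessary} Let $\Psi_{0}$ be the Legendre transform of an admissible
potential which satisfies the condition everywhere, and strictly at $p=0$.
Suppose that some critical germ $\Psi_{1}$ with the same $3$-jet as $\Psi_{0}$
has $\sigma\mathcal{D}(\Psi_{1})<0$. Then for every small ball $W$ about $0$
there is a function $\Psi$ with properties (i) and (iii) of Lemma
\ref{lem glue} such that
\[
S(0;f_{0})=0,\qquad\sigma\frac{\partial S}{\partial t}(0;f_{0})<0.
\]
In particular $\Psi$ comes from an admissible potential satisfying the
condition, and every smooth solution starting from it violates the condition
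for all small $t>0$.
\end{proposition}

\begin{proof}
Add a homogeneous polynomial $r$ of degree six to $\Psi_{1}$. The germ stays
critical, and $H$ and $m_{k}$ do not change. The quantities $\partial
_{k}\partial_{l}s(0)$ and $\partial_{t}S(0;f_{0})$ increase by $r_{1122kl}$ and
$a^{kl}r_{1122kl}$, respectively. So $\mathcal{D}$ does not change.

Every quadratic form equals $\partial_{1}^{2}\partial_{2}^{2}r$ for some $r$. We
may therefore arrange that $D^{2}s(0)=\sigma\kappa I$ with $\kappa>0$. If
$\kappa$ is small, then
\[
\sigma\frac{\partial S}{\partial t}(0;f_{0})=\sigma\mathcal{D}+\kappa\tr a<0.
\]
Since $\sigma s\geq0$ near $0$, we have $\sigma S\geq0$ near $(0;f_{0})$. By
(\ref{eq swap}) and homogeneity in $\xi$ and $\zeta$, the same is true near the
other zeros. Hence $\sigma S\geq0$ on all of $\mathcal{F}$ for $p$ near $0$. Now
apply Lemma \ref{lem glue}.
\end{proof}
\medskip

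To compute $LS$, regard (\ref{eq S}) at the fixed pair $f_{0}$ as a function
$\mathcal{S}$ of $J=(M,T,Q)$. Then
\begin{equation}
LS=\mathcal{S}^{\prime}(LJ)-a^{kl}\mathcal{S}^{\prime\prime}(\partial
_{k}J,\partial_{l}J). \label{eq chain}
\end{equation}
Let $T_{i}$, $Q_{ij}$ and $P_{ijk}$ denote the symmetric matrices obtained by
fixing the indicated indices. Differentiating (\ref{eq G}), we find
\begin{align}
LM_{ij} &  =G^{\prime\prime}(T_{i},T_{j}),\nonumber\\
LT_{12m} &  =G^{\prime\prime}(T_{1},Q_{2m})+G^{\prime\prime}(T_{2}
,Q_{1m})+G^{\prime\prime}(T_{m},Q_{12})+G^{\prime\prime\prime}(T_{1}
,T_{2},T_{m}),\nonumber\\
LQ_{1122} &  =2G^{\prime\prime}(T_{1},P_{122})+2G^{\prime\prime}(T_{2}
,P_{112})+G^{\prime\prime}(Q_{11},Q_{22})+2G^{\prime\prime}(Q_{12}
,Q_{12})\label{eq jets}\\
&  \quad+G^{\prime\prime\prime}(Q_{11},T_{2},T_{2})+G^{\prime\prime\prime
}(Q_{22},T_{1},T_{1})+4G^{\prime\prime\prime}(Q_{12},T_{1},T_{2})\nonumber\\
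&  \quad+G^{(4)}(T_{1},T_{1},T_{2},T_{2}).\nonumber
\end{align}
We write $E_{ij}=e_{i}\otimes e_{j}$ for the matrix units.

\begin{remark}
\label{rem dim two} For the K\"ahler--Ricci flow with $n=2$ the obstruction can
be seen directly. Equation (\ref{eq G}) gives
\[
\partial_{t}A^{ij}=A^{kl}\partial_{k}\partial_{l}A^{ij}-\partial_{l}
A^{ik}\,\partial_{k}A^{jl}.
\]
Take $\xi=(1,\theta)$ and $\zeta=(-\theta,1)$. At $\theta=0$ we have
$S=-\partial_{2}^{2}A^{11}$ and $\partial_{\theta}S=2\partial_{1}\partial
_{2}A^{11}-2\partial_{2}^{2}A^{12}$. At a point where $S$, $\partial_{\theta}S$
and $\partial_{k}S$ vanish, it follows that
\[
\partial_{t}S=A^{kl}\partial_{k}\partial_{l}S-\partial_{2}A^{1k}\,\partial
_{k}\partial_{\theta}S+2(\partial_{1}\partial_{2}A^{11})^{2}.
\]
The last term has the favorable sign. But the second order part contains
$\partial_{k}\partial_{\theta}S$ and no multiple of $\partial_{\theta}^{2}S$, so
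it is indefinite unless $\partial_{2}A^{1k}=0$ for $k=1,2$. This remark is not
used in the proofs.
\end{remark}

\section{Proof of Theorem \ref{thm KRF}}

We carry out the main computation for a slightly larger class of equations,
which will be needed again in the next section. Assume that
\begin{equation}
G(M)=\tr(a_{0}M)+\gamma\log\det M+\text{const}, \label{eq special}
\end{equation}
where $a_{0}$ is a constant symmetric matrix and $\gamma\in\mathbb{R}$. Then
$a=a_{0}+\gamma A$, and $G^{\prime\prime}(U,V)=-\gamma\tr(UV)$ at $M=I$.

\begin{lemma}
\label{lem critical} For either condition, every $3$-jet with $M(0)=I$ is the
$3$-jet of a critical germ.
\end{lemma}

\begin{proof}
First choose the fourth derivatives so that, for all $k$,
\[
Q_{122k}=2T_{2km}T_{12m},\qquad Q_{112k}=2T_{1km}T_{12m}.
\]
The only component prescribed twice is $Q_{1122}$, and the two values agree. By
(\ref{eq S}), $S(0;\cdot)$ and its differential vanish at $f_{0}$. By symmetry
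they vanish at all the pairs $(\pm e_{1},\pm e_{2})$ and $(\pm e_{2},\pm e_{1})$.

Now let $q=(|p|^{2}-p_{1}^{2})^{2}+(|p|^{2}-p_{2}^{2})^{2}$. For unit vectors,
(\ref{eq quartic}) gives
\[
\partial_{\xi}^{2}\partial_{\zeta}^{2}q\geq8(1-\xi_{1}^{2})(1-\zeta_{1}
^{2})+8(1-\xi_{2}^{2})(1-\zeta_{2}^{2}).
\]
Both sides vanish exactly at the pairs just listed, and these are nondegenerate
minima. After adding a large multiple of $\sigma q$, the first two requirements
for a critical germ therefore hold. The third is arranged by choosing the fifth
derivatives $P_{1122k}$.
\end{proof}

\begin{proposition}
\label{prop main} Let $G$ have the form (\ref{eq special}), and fix a $3$-jet
with $M(0)=I$. Let $y=(y_{1},y_{2},0,\dots,0)$, where $y_{2}=0$ in the case of
condition \textbf{N}. Then there are critical germs $\Psi_{N}$ with this
$3$-jet, defined for $\sigma N\geq0$, such that as $\sigma N\rightarrow\infty$
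\begin{equation}
\mathcal{D}(\Psi_{N})=2N\left[  a^{kl}y_{k}y_{l}+\gamma T_{112}\,y_{1}+\left(
2a^{2l}T_{12l}-\gamma T_{122}\right)  y_{2}\right]  +O(1). \label{eq main}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi$ be given by Lemma \ref{lem critical}. Put $b=2T_{112}-y_{1}$ and
\[
\Psi_{N}=\Psi+\frac{N}{24}\left(  p_{1}^{4}+b\,p_{1}^{4}p_{2}+y_{2}\,p_{1}
p_{2}^{4}\right)  .
\]
At the origin this adds $N$ to $Q_{1111}$, $Nb$ to $P_{11112}$ and $Ny_{2}$ to
$P_{12222}$. No other derivative changes. It adds $N\xi_{1}^{2}\zeta_{1}^{2}$ to
$S(0;\xi,\zeta)$ and leaves $\partial_{k}S(0;f_{0})$ unchanged. So $\Psi_{N}$ is
critical, and
\[
H=H_{0}+2N\,\vartheta\otimes\vartheta,\qquad\vartheta=-d\zeta_{1},
\]
where $H_{0}$ is independent of $N$ and $\sigma H_{0}>0$.

Next consider $m_{k}$. Differentiating (\ref{eq S}) and omitting terms which
contain none of the three modified components, we get
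\[
m_{k}=2P_{122jk}\,d\xi_{j}+2P_{112jk}\,d\zeta_{j}-4T_{12m}Q_{1jmk}\,d\zeta
_{j}+\cdots.
\]
Thus $m_{1}$ increases by $2N(b-2T_{112})d\zeta_{1}=2Ny_{1}\vartheta$, and
$m_{2}$ increases by $2Ny_{2}\,d\xi_{2}$. The other $m_{k}$ do not change. For
condition \textbf{P} we have $d\xi_{2}=\vartheta$ on the tangent space of
$\mathcal{F}$ at $f_{0}$, and for \textbf{N} we have $y_{2}=0$. So in both cases
$m_{k}=m_{k}^{0}+2Ny_{k}\vartheta$ with $m_{k}^{0}$ independent of $N$. Since
$H^{-1}$ is bounded and
\[
H^{-1}\vartheta=\frac{H_{0}^{-1}\vartheta}{1+2NH_{0}^{-1}(\vartheta
,\vartheta)},
\]
we obtain
\begin{equation}
a^{kl}H^{-1}(m_{k},m_{l})=2Na^{kl}y_{k}y_{l}+O(1). \label{eq schur}
\end{equation}

It remains to find the terms of (\ref{eq chain}) which depend on $N$. Because
$\zeta=e_{2}$, the function $\mathcal{S}$ involves only components of $Q$ with
two indices equal to $2$, and components of $T$ with an index equal to $2$. So
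$Q_{1111}$ occurs neither in the coefficients of $\mathcal{S}^{\prime}$ nor in
$\mathcal{S}^{\prime\prime}(\partial_{k}J,\partial_{l}J)$. There are three
contributions.

First, $\mathcal{S}^{\prime}(LJ)$ contains $LQ_{1122}$. By (\ref{eq jets}) its
coefficient of $N$ is
\[
2y_{2}G^{\prime\prime}(T_{1},E_{22})+2bG^{\prime\prime}(T_{2},E_{11}
)+G^{\prime\prime}(E_{11},Q_{22})+G^{\prime\prime\prime}(E_{11},T_{2},T_{2}).
\]
The last two terms add up to $\partial_{2}^{2}a^{11}=\gamma\,\partial_{2}
^{2}A^{11}=-\gamma S(0;f_{0})=0$. So this coefficient is $-2\gamma y_{2}
T_{122}-2\gamma bT_{112}$.

Second, $\mathcal{S}^{\prime}(LJ)$ contains $-4T_{12m}LT_{12m}$. Its coefficient
of $N$ is
\[
-4T_{112}G^{\prime\prime}(T_{2},E_{11})=4\gamma T_{112}^{2}.
\]

Third, fifth derivatives enter the last term of (\ref{eq chain}) only when one
derivative falls on $Q$ and the other on $X=Ae_{1}$. Since $\partial
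_{l}X=-T_{1lm}e_{m}$, this gives $4a^{kl}T_{1lm}P_{122mk}$. Its coefficient of
$N$ is $4y_{2}a^{2l}T_{12l}$.

Adding the three contributions and using $b=2T_{112}-y_{1}$, we find
\[
LS(0;f_{0})=2N\left[  \gamma T_{112}\,y_{1}+\left(  2a^{2l}T_{12l}-\gamma
T_{122}\right)  y_{2}\right]  +O(1).
\]
Together with (\ref{eq D}) and (\ref{eq schur}) this proves (\ref{eq main}).
\end{proof}
\medskip

We now prove Theorem \ref{thm KRF}. The condition holds strictly on a
neighborhood of $x_{0}$. The tensor $T$ cannot vanish identically on an open
subset of it, because $S$ would then vanish there. So we may move $x_{0}$
slightly and assume that $T\neq0$ at $x_{0}$. Choose coordinates in which this
point is $p=0$ and $M(0)=I$.

The function $T(\xi,\xi,\xi)$ on the unit sphere is odd and not identically
zero, hence not constant. After a rotation we may thus assume $T_{112}\neq0$.
Apply Proposition \ref{prop main} with $a_{0}=0$, $\gamma=1$, $y_{1}=-T_{112}/2$
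and $y_{2}=0$. This gives
\[
\sigma\mathcal{D}(\Psi_{N})=-\tfrac{1}{2}|N|\,T_{112}^{2}+O(1),
\]
which is negative for large $|N|$. Proposition \ref{prop necessary} now gives a
function $\Psi$ with all the required properties, except that the condition
is not strict at the single point $p=0$.

To make it strict, fix a cutoff function $\psi$ supported in $W$ and equal to
$1$ near $0$, and let $\Psi^{\kappa}=\Psi+\sigma\kappa\psi|p|^{4}$. Near $0$,
(\ref{eq S}) and (\ref{eq quartic}) give $\sigma S_{\Psi^{\kappa}}\geq\sigma
S_{\Psi}+\kappa(8-C|p|)$. On the rest of the support of $\psi$, the function
$\sigma S_{\Psi}$ has a positive lower bound. So $\Psi^{\kappa}$ satisfies the
condition strictly on $W$ for small $\kappa>0$.

The corresponding metrics have uniformly bounded curvature. By \cite{S1} their
flows exist on a common time interval, with a common curvature bound. Near
$x_{0}$ all derivatives of the initial metrics are bounded uniformly in $\kappa
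$. Such bounds persist, on a smaller neighborhood and up to time zero, by the
version of Shi's local estimates in \cite[Theorem 3.29]{MT}. Let $u_{\kappa}(t)$
be the value of $\sigma S(0;f_{0})$ at time $t$ along the flow starting from
$\Psi^{\kappa}$. Then there are $c,C>0$, independent of $\kappa$, such that for
small $\kappa$ and $t$
\[
u_{\kappa}(0)=8\kappa,\qquad u_{\kappa}^{\prime}(0)\leq-c,\qquad|u_{\kappa
}^{\prime\prime}(t)|\leq C.
\]
Fix a small $t\in(0,\varepsilon)$ with $Ct<c$, and then take $\kappa<ct/16$. We
get $u_{\kappa}(t)<0$. So the Legendre transform $\widetilde{\Phi}$ of
$\Psi^{\kappa}$ has properties (i)--(iii), and the proof of Theorem
\ref{thm KRF} is complete.

\section{Proof of Theorem \ref{thm general}}

In this section we consider only condition \textbf{P}. We first show that even
germs already force $G$ to have the form (\ref{eq special}).

\begin{proposition}
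\label{prop even} Suppose that $\mathcal{D}(\Psi)\geq0$ for every critical germ
with $T(0)=0$, in every orthonormal coordinate system. Then $G^{\prime\prime}$
at $M=I$ is a constant multiple of the form $\tr(UV)$.
\end{proposition}

\begin{proof}
Write $p^{\prime\prime}=(p_{3},\dots,p_{n})$ and $I^{\prime\prime}=E_{33}
+\dots+E_{nn}$; both are zero if $n=2$. Given $\mu,\nu\in\mathbb{R}$, let
\begin{align*}
q_{1} &  =(|p|^{2}-p_{2}^{2})^{2},\\
q_{0} &  =p_{2}^{2}|p^{\prime\prime}|^{2}+\mu p_{2}^{4}+\nu p_{1}p_{2}
(p_{1}^{2}+p_{2}^{2}),\\
\Psi &  =\tfrac{1}{2}|p|^{2}+Nq_{1}+q_{0}.
\end{align*}
We claim that $\Psi$ is critical for large $N$. We have $S(0;\cdot)=NS_{1}
+S_{0}$, where $S_{i}=\partial_{\xi}^{2}\partial_{\zeta}^{2}q_{i}$. By
(\ref{eq quartic}), $S_{1}$ is nonnegative and vanishes exactly on the
submanifold
\[
Z=\{\zeta=\pm e_{2}\}\cup\{\xi=\pm e_{2}\}\subset\mathcal{F}.
\]
Its Hessian is positive definite in the directions normal to $Z$. Where
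$\zeta=\pm e_{2}$ we have $S_{0}=4|\xi^{\prime\prime}|^{2}$, and symmetrically
where $\xi=\pm e_{2}$. So $S_{0}|_{Z}$ is nonnegative, with nondegenerate zeros
at $(\pm e_{1},\pm e_{2})$ and $(\pm e_{2},\pm e_{1})$ only. At these pairs the
full differential of $S_{0}$ on $\mathcal{F}$ vanishes, because $q_{0}$ is even
in $p^{\prime\prime}$ and $\partial_{1}^{3}\partial_{2}q_{0}=\partial
_{1}\partial_{2}^{3}q_{0}$. For large $N$ they are therefore nondegenerate
local minima of $NS_{1}+S_{0}$. Since this function increases with $N$,
compactness shows that it is positive everywhere else once $N$ is large enough.
Finally $\Psi$ is even, so $\partial_{k}S(0;\cdot)=0$ identically. This proves
the claim, and shows that $m_{k}=0$.

Since $T=0$ and $P=0$ at the origin, (\ref{eq D}), (\ref{eq chain}) and
(\ref{eq jets}) give
\[
\mathcal{D}=G^{\prime\prime}(Q_{11},Q_{22})+2G^{\prime\prime}(Q_{12}
,Q_{12})+4a^{kl}Q_{12km}Q_{12lm}.
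\]
Here $Q_{12}$ and $Q_{22}$ do not depend on $N$, while $Q_{11}=8N(3E_{11}
+I^{\prime\prime})+O(1)$. Thus
\begin{equation}
\mathcal{D}=8N\,G^{\prime\prime}\left(  3E_{11}+I^{\prime\prime},\ 4I^{\prime
\prime}+24\mu E_{22}+6\nu(E_{12}+E_{21})\right)  +O(1). \label{eq even}
\end{equation}
The coefficient of $N$ is nonnegative for all $\mu$ and $\nu$. Hence, in every
orthonormal basis,
\begin{equation}
G^{\prime\prime}(3E_{11}+I^{\prime\prime},E_{22})=0,\qquad G^{\prime\prime
}(3E_{11}+I^{\prime\prime},E_{12}+E_{21})=0. \label{eq two relations}
\end{equation}

The first relation says that $2G^{\prime\prime}(E_{11},E_{22})=-G^{\prime\prime
}(I-E_{22},E_{22})$. Letting $e_{1}$ run through an orthonormal basis of
$e_{2}^{\perp}$ and summing, we see that both sides are zero. By polarization,
$G^{\prime\prime}(\xi\otimes\xi,V)=0$ for every symmetric $V$ with $V\xi=0$. The
second relation then reduces to $G^{\prime\prime}(E_{11},E_{12}+E_{21})=0$. It
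follows that for each unit vector $\xi$ there is a number $k(\xi)$ with
\[
G^{\prime\prime}(\xi\otimes\xi,V)=k(\xi)V(\xi,\xi)\quad\text{for all }V.
\]
Taking $V=\eta\otimes\eta$ and using the symmetry of $G^{\prime\prime}$, we get
$k(\xi)=k(\eta)$ whenever $\xi\cdot\eta\neq0$. So $k$ is constant.
\end{proof}

\begin{remark}
\label{rem dim three} For $G=\log\det$ and $\mu=\nu=0$, formula (\ref{eq even})
reads $\mathcal{D}=-32(n-2)N+O(1)$. By Lemma \ref{lem examples} and Proposition
\ref{prop necessary}, this alone shows that the K\"ahler--Ricci flow does not
preserve the MTW condition when $n\geq3$.
\end{remark}

\begin{proof}
[Proof of Theorem \ref{thm general}]Suppose that the conclusion fails for some
$F$. Let $B$ be the function of Lemma \ref{lem examples}. The composition of $B$
with any invertible affine map is the Legendre transform of an admissible
potential on $\mathbb{R}^{n}$ which satisfies \textbf{P} strictly. So by
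Proposition \ref{prop necessary}, $\mathcal{D}\geq0$ for every critical germ
which has the same $3$-jet as such a composition. This holds in every affine
coordinate system. Terms of degree at most one play no role here.

At the center of the ball the third derivatives of $B$ vanish, and a linear map
makes the Hessian there equal to any prescribed positive definite matrix $M$.
We apply Proposition \ref{prop even} in coordinates in which $M$ is the
identity. This gives a smooth function $\gamma(M)$ such that
\[
G^{\prime\prime}(M)=\gamma(M)\,(\log\det)^{\prime\prime}(M).
\]
Third derivatives are symmetric, so the tensor $d\gamma\otimes(\log\det
)^{\prime\prime}$ is totally symmetric. The form $(\log\det)^{\prime\prime}$ is
negative definite on a space of dimension greater than one, so $d\gamma=0$.
Hence $G$ has the form (\ref{eq special}).

Now take a point of the ball at which $T=D^{3}B\neq0$, and choose coordinates in
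which it is the origin and $M=I$. The bracket in (\ref{eq main}) is nonnegative
for all $y_{1},y_{2}$. So its linear part vanishes: in every orthonormal basis,
\[
\gamma T_{112}=0,\qquad2a^{2l}T_{12l}=\gamma T_{122}.
\]
We saw in the previous section that $T_{112}\neq0$ in some basis. Hence
$\gamma=0$, and $T(\xi,\zeta,a\zeta)=0$ whenever $\xi\cdot\zeta=0$.

Choose an orthonormal basis of eigenvectors of $a$, with eigenvalues $a_{i}>0$.
From here on we do not sum over indices. Taking $\zeta=e_{i}$ and $\xi=e_{j}$
gives $T_{iij}=0$ for $i\neq j$. Taking $\zeta=e_{i}+e_{j}$ and $\xi=e_{k}$ then
gives $T_{ijk}=0$ for distinct $i,j,k$. Finally, taking $\zeta=e_{i}\pm e_{j}$
and $\xi=e_{i}\mp e_{j}$ gives $a_{i}T_{iii}=\pm a_{j}T_{jjj}$ for both signs.
So $T=0$, which contradicts the choice of the point.
\end{proof}

\end{document}
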